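# On Residual Finiteness of Monoids with Finitely Many Left and Right Ideals: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Ruškuc proved that a monoid with finitely many left and right ideals is residually finite precisely when its Schützenberger groups are. We give a short proof, in which a separating left congruence is written down explicitly and its index is bounded by a direct count. The same construction yields Golubov's theorem on regular monoids. We also give brief proofs of the other implications and non-implications in Gray and Ruškuc's classification, which is displayed in Table 1.

## 1. Introduction

Residual finiteness has been a central finiteness condition in group theory since the work of Malcev [8]; see [7] for a survey. For semigroups, a natural question is how far it can be read off from the groups attached to Green's classes. Golubov [2] showed that the maximal subgroups decide it for regular semigroups with finitely many $\mathcal R$- and $\mathcal L$-classes in each $\mathcal J$-class. Gray and Ruškuc [4] took up the non-regular case, where Schützenberger groups replace maximal subgroups. Their main positive result [4, Theorem 7.2] is the following:

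> *For a monoid with finitely many left and right ideals, residual finiteness is equivalent to residual finiteness of all its Schützenberger groups.*

Related separability properties have since been studied in [9] and [10]. The aim of this paper is to give a simpler proof of the theorem above.

We know of two earlier proofs. The one in [1] deduces the theorem from a more general result of [3] on subsemigroups of finite Green index. The one in [4] first disposes of pairs that are not $\mathcal H$-related. It then cuts an $\mathcal H$-class $H$ into the orbits of a finite index normal subgroup of its Schützenberger group, and takes the largest *right* congruence respecting these blocks. The difficulty is to show that this congruence has finite index. This is done with a criterion from [11], by matching the sets of multipliers that carry an element into a block of $H$ with similar sets for other $\mathcal H$-classes.

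We retain from [4] the orbits and the use of $\mathcal L$-class representatives, but make two changes:

- the blocks are defined on the whole $\mathcal L$-class of $H$ at once, as sets $uT$ for a single submonoid $T$;
- we construct a *left* congruence.

Compatibility of the blocks with multiplication is then just the associative law $(vu)T=v(uT)$, and the matching argument disappears. Both ingredients have classical origins. The equality $uT=u'T$ is Wallace's relative Green's relation [13], and left multiplication of the blocks is a Schützenberger representation taken modulo a subgroup. Steinberg [12] uses Schützenberger representations to treat inverse semigroups with finitely many idempotents.

The proof consists of Theorem 3.1 and the three steps of Theorem 5.1. Nothing else from Sections 3 and 4 is needed for it. Those sections establish the other entries of Table 1, with two short commutative examples replacing the longest constructions of [4]. Semigroups are covered by adjoining an identity.

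| Class of monoids | $M$ r.f. $\Rightarrow$ all $\Gamma(H)$ r.f. | $M$ r.f. $\Rightarrow$ both actions r.f. | all $\Gamma(H)$ and both actions r.f. $\Rightarrow$ $M$ r.f. |
|---|---|---|---|
| all | yes (3.1) | no (4.2) | no (3.3) |
| regular | yes (3.1) | yes (3.2) | no (3.3) |
| finite $\mathcal J$-type | yes (3.1) | no (4.2) | no (4.3) |
| regular, finite $\mathcal J$-type | yes (3.1) | yes (4.1) | yes (5.3) |
| finitely many left and right ideals | yes (3.1) | yes (actions are finite) | yes (5.1) |

**Table 1.** The classification from [4], with the places where it is proved here. The actions are those on $\mathcal L$- and $\mathcal R$-classes.

## 2. Preliminaries

A monoid $M$ is *residually finite* (r.f.) if any two distinct elements are separated by a homomorphism to a finite monoid. It is enough to separate them by a left congruence $\rho$ of finite index. Indeed, $M$ acts on the left of the finite set $M/\rho$, and elements that are not $\rho$-related send the class of $1$ to different points.

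Elements $a,b$ are $\mathcal L$-, $\mathcal R$- or $\mathcal J$-related if $Ma=Mb$, $aM=bM$ or $MaM=MbM$ respectively. We put $\mathcal H=\mathcal L\cap\mathcal R$ and $\mathcal D=\mathcal L\circ\mathcal R$. Evidently $\mathcal L$ is a right congruence and $\mathcal R$ is a left congruence. Having finitely many left and right ideals amounts to having finitely many $\mathcal L$- and $\mathcal R$-classes. If this is required only within each $\mathcal J$-class, we say that $M$ has *finite $\mathcal J$-type*.

The action of $M$ on $M/\mathcal L$ is *residually finite* if $\mathcal L$ is an intersection of right congruences of finite index. The definition for $M/\mathcal R$ is dual. A monoid is *regular* if each element $x$ satisfies $xx'x=x$ for some $x'$.

We need the following part of Green's Lemma [5, Section 2.2].

**Lemma 2.1.** *If $H$ and $H'$ are $\mathcal H$-classes in one $\mathcal L$-class, then $H'\subseteq vH$ for some $v\in M$.*

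*Proof.* Take $h\in H$ and $h'\in H'$, and write $h'=vh$, $h=wh'$. Any $u\in H'$ lies in $h'M$, so $vwu=u$. Hence $wu\mathrel{\mathcal L}u\mathrel{\mathcal L}h$, and also $wu\mathrel{\mathcal R}wh'=h$. Thus $wu\in H$ and $u\in vH$. ∎

For an $\mathcal H$-class $H$ let $\operatorname{Stab}(H)=\{s\in M: Hs=H\}$. The maps $h\mapsto hs$ on $H$, with $s\in\operatorname{Stab}(H)$, form the *Schützenberger group* $\Gamma(H)$. We use these standard facts [6, Section 2.3].

**Proposition 2.2.**

1. *$\Gamma(H)$ is a group acting regularly, that is, freely and transitively, on $H$.*
2. *Up to isomorphism, $\Gamma(H)$ equals its left-handed version, depends only on the $\mathcal D$-class of $H$, and equals $H$ when $H$ is a group.*

Part (2) is needed only for Theorem 5.2 and Corollary 5.3.

## 3. General Monoids

One half of the main theorem needs no hypothesis on ideals.

**Theorem 3.1** (Gray, Ruškuc [3, 4]). *If $M$ is residually finite, then so is every $\Gamma(H)$.*

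*Proof.* Let $1\ne\gamma\in\Gamma(H)$ and $h\in H$. Choose a finite index congruence $\rho$ separating $h$ from $h\cdot\gamma$. Since $\Gamma(H)$ acts by right multiplications, it permutes the finitely many classes of the restriction of $\rho$ to $H$. The element $\gamma$ moves the class of $h$, so it survives in a finite quotient of $\Gamma(H)$. ∎

The next argument and example are essentially those of [4, Section 3], and are included to complete the table.

**Theorem 3.2.** *If $M$ is regular and residually finite, then both actions are residually finite.*

*Proof.* By duality we need only treat $\mathcal L$. Let $(s,t)\notin\mathcal L$, say $s\notin Mt$, and let $tt't=t$. Then $st't\ne s$, so some homomorphism $\phi$ to a finite monoid $P$ separates these two elements. Right multiplication by $\phi(t't)$ fixes $P\phi(t)$ pointwise, so $\phi(s)\notin P\phi(t)$. The preimage of the relation $\mathcal L$ of $P$ is therefore a finite index right congruence that contains $\mathcal L$ and separates $s$ from $t$. ∎

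**Example 3.3.** Let $\mathbb N=\{1,2,\dots\}$, and let $S$ be the Rees matrix semigroup $\mathbb N\times\{\pm1\}\times\mathbb N$ with
$$(i,g,j)(k,h,l)=(i,\,gp_{jk}h,\,l),$$
where $p_{jj}=-1$ and $p_{jk}=1$ for $j\neq k$. The monoid $M=S^1$ is regular, and its $\mathcal H$-classes are finite. Each element of $S$ acts on $M/\mathcal L$ and on $M/\mathcal R$ as a constant map. So every partition of these sets is invariant, and both actions are residually finite.

However, any finite index congruence identifies $(i,1,1)$ and $(j,1,1)$ for some $i\ne j$. Left multiplication by $(1,1,i)$ shows that it identifies $(1,-1,1)$ and $(1,1,1)$. Hence $M$ is not residually finite.

## 4. Monoids of Finite $\mathcal J$-Type

We begin with the regular case.

**Theorem 4.1** ([4, Theorem 4.1(i)]). *If $M$ is regular and of finite $\mathcal J$-type, then both actions are residually finite.*

*Proof.* Again we treat only $\mathcal L$. Let $(s,t)\notin\mathcal L$, say $t\notin Ms$. Let $J$ be the $\mathcal J$-class of $t$, and put $F(u)=Mu\cap J$. This set is a union of $\mathcal L$-classes of $J$, so $F$ takes finitely many values. Moreover $F$ is constant on $\mathcal L$-classes, and $t\in F(t)\setminus F(s)$.

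It remains to see that the kernel of $F$ is a right congruence. This follows from the identity
$$F(uz)=F(u)z\cap J .$$
The inclusion $\supseteq$ is clear. Conversely, let $w=auz\in J$, let $ww'w=w$, and put $v=ww'au$. Then $vz=w$ and $v\in wM$, so $v\in J$. Hence $v\in F(u)$ and $w\in F(u)z$. ∎

Our two non-regular examples are commutative and are written additively. In a commutative monoid all Green's relations coincide, so the $\mathcal J$-type is finite. Also $\mathcal L$ is a congruence, and the two actions are residually finite exactly when the monoid $M/\mathcal L$ is.

**Example 4.2.** Let $A$ be the free abelian group on $a_1,a_2,\dots$, and define a surjection $\phi:A\to\mathbb Q$ by $a_n\mapsto 1/n$. The monoid $M=\phi^{-1}(\mathbb Q_{\ge0})$ is residually finite because $A$ is. We have $u\in M+v$ if and only if $\phi(u)\ge\phi(v)$, so $M/\mathcal L\cong\mathbb Q_{\ge0}$.

Let $\psi$ be a homomorphism from $\mathbb Q_{\ge0}$ to a finite commutative monoid. Choose $n\geq1$ with $np=2np$ for all elements $p$ of that monoid. Then
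$$\psi(1)=n\psi(1/n)=2n\psi(1/n)=\psi(2).$$
So the actions of $M$ are not residually finite.

**Example 4.3.** Let $A$ be the abelian group with generators $a_1,a_2,\dots$ and relations $na_n=a_1$ for all $n$. The homomorphism $a_n\mapsto1/n$ shows that $U=\langle a_1\rangle$ is infinite cyclic. The quotient $A/U\cong\bigoplus_n\mathbb Z/n\mathbb Z$ is residually finite. Put
$$M=(U\times\{0\})\cup(A\times\mathbb N)\subseteq A\times\mathbb Z .$$
This monoid is cancellative, so its Green's classes are cosets of its group of units $U\times\{0\}$. Hence each Schützenberger group is isomorphic to $U$, and $M/\mathcal L$ embeds in $(A/U)\times\mathbb Z$. All of these are residually finite.

Now let $\rho$ be a finite index congruence on $M$, and consider the subgroup
$$K=\{b\in A:(b+d,2)\mathrel\rho(d,2)\text{ for all }d\in A\}.$$
If $(b,1)\mathrel\rho(b',1)$, then adding $(d-b',1)$ shows that $b-b'\in K$. So $K$ has some finite index $n$, and $a_1=na_n\in K$. Thus $(a_1,2)\mathrel\rho(0,2)$, and $M$ is not residually finite.

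## 5. Monoids with Finitely Many Left and Right Ideals

We come to the main theorem.

**Theorem 5.1** (Gray, Ruškuc [4, Theorem 7.2]). *A monoid $M$ with finitely many left and right ideals is residually finite if and only if every Schützenberger group of $M$ is residually finite.*

*Proof.* Necessity is Theorem 3.1. For sufficiency, let $x\ne y$, and let $H$ and $L$ be the $\mathcal H$- and $\mathcal L$-classes of $x$.

There is a finite index subgroup $N\le\Gamma(H)$ with $y\notin x\cdot N$. Indeed, if $y\notin H$ any such subgroup will do, and if $y=x\cdot\gamma$ we choose $N$ to avoid $\gamma\neq1$. Let $T$ be the preimage of $N$ in $\operatorname{Stab}(H)$. For $u\in M$ define
$$c(u)=\begin{cases}uT&\text{if }u\in L,\\ \varnothing&\text{otherwise.}\end{cases}$$
The set $c(x)=x\cdot N$ is non-empty and omits $y$, whereas $c(y)$ is empty or contains $y$. So $c(x)\ne c(y)$.

*Step 1: $c$ takes finitely many values.* Since $L$ contains finitely many $\mathcal H$-classes, Lemma 2.1 gives $L\subseteq v_1H\cup\dots\cup v_rH$ for some $v_i\in M$. If $u=v_ih\in L$ with $h\in H$, then $c(u)=v_i(hT)$. Here $hT=h\cdot N$ is one of the finitely many orbits of $N$ on $H$.

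*Step 2: if $a\mathrel{\mathcal L}b$ and $c(as)=c(at)$, then $c(bs)=c(bt)$.* Write $b=va$. For any $m\in M$ we have $bm\mathrel{\mathcal L}am$, so both or neither of these elements lie in $L$. In either case $c(bm)=v\,c(am)$. Apply this with $m=s$ and $m=t$.

*Step 3: the congruence.* The relation
$$\rho=\{(s,t): c(as)=c(at)\text{ for all }a\in M\}$$
is a left congruence by its definition. Taking $a=1$ shows that it separates $x$ and $y$. Let $a_1,\dots,a_\ell$ represent the $\mathcal L$-classes of $M$. By Step 2, $\rho$ is the kernel of the map
$$s\longmapsto\bigl(c(a_1s),\dots,c(a_\ell s)\bigr),$$
so it has finite index by Step 1. ∎

The final remark of [4] states without proof a strengthening suggested by an anonymous referee. It follows from the same construction. Write $[x,e]$ for the set of all $a\in MeM$ with $x\in MaM$.

**Theorem 5.2.** *Let $M$ have finite $\mathcal J$-type. Suppose that for each $x\in M$ there are $e_x,f_x\in M$ with $e_xx=x=xf_x$ such that $[x,e_x]$ and $[x,f_x]$ contain only finitely many $\mathcal J$-classes. Then $M$ is residually finite if and only if all its Schützenberger groups are.*

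*Proof.* Only sufficiency is in question. Suppose that no finite quotient separates $x$ and $y$. Put $e=e_x$ and assume that $x\ne ey$. Construct $c$ as above for the pair $x,ey$. Steps 1 and 2 remain valid, since $L$ still contains finitely many $\mathcal H$-classes. The relation
$$\rho=\{(s,t):c(as)=c(at)\text{ for all }a\in MeM\}$$
is a left congruence. It separates $x$ and $y$, because $c(ex)=c(x)\ne c(ey)$.

If $x\notin MaM$, then $c(as)=\varnothing$ for every $s$. So only the elements $a\in[x,e]$ impose any condition, and these form finitely many $\mathcal L$-classes. By Steps 1 and 2, $\rho$ has finite index, a contradiction.

Hence $x=e_xy$. The dual argument, with $x$ and $y$ interchanged, gives $y=xf_y$. Therefore
$$x=e_xy=e_xxf_y=xf_y=y. \qquad ∎$$

**Corollary 5.3** (Golubov [2]). *A regular monoid of finite $\mathcal J$-type is residually finite if and only if its maximal subgroups are.*

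*Proof.* If $xx'x=x$, take $e_x=xx'$ and $f_x=x'x$. Then $[x,e_x]$ and $[x,f_x]$ both equal the $\mathcal J$-class of $x$. Every $\mathcal D$-class contains a maximal subgroup, so by Proposition 2.2(2) the Schützenberger groups are, up to isomorphism, the maximal subgroups. Now apply Theorem 5.2. ∎
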